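\documentclass[11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Holomorphic center foliations]{A short proof of rigidity for fibered holomorphic partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang proved that a fibered holomorphic partially hyperbolic diffeomorphism of a compact complex $3$-fold has holomorphic center, center-stable and center-unstable distributions, and is a holomorphic skew product over a linear automorphism of a complex $2$-torus. We give a short proof. Holomorphy of the center foliation follows from dynamical coherence and the theorems of Montel and Hurwitz, applied to center leaves rescaled near a fixed one. The argument works whenever the center has complex codimension two. An example on a $4$-fold shows that the result fails in codimension three, which answers a question of Xu and Zhang.
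\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Partially hyperbolic systems and their center foliations}
A diffeomorphism $f$ of a closed connected Riemannian manifold $M$ is \emph{partially hyperbolic} if $TM$ is the direct sum of three nonzero continuous $Df$-invariant subbundles $E^s,E^c,E^u$ and, for some $k\ge1$,
\[
\|Df^kv^s\|<\|Df^kv^c\|<\|Df^kv^u\|,\qquad \|Df^kv^s\|<1<\|Df^kv^u\|
\]
for all $x\in M$ and all unit vectors $v^*\in E^*_x$. Omitting $E^c$ gives the definition of an \emph{Anosov} diffeomorphism. We write $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$.

\begin{definition}\label{def:fibered}
A partially hyperbolic diffeomorphism $f$ is \emph{fibered} if $E^c$ is tangent to an invariant foliation $W^c$ with compact leaves such that $\pi:M\to\hat M=M/W^c$ is a topological fiber bundle over a manifold. The map induced on $\hat M$ is denoted by $\hat f$. When $M$ is complex and both $f$ and $W^c$ are holomorphic, $f$ is a \emph{holomorphic skew product} over $\hat f$.
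\end{definition}

A priori the center leaves depend only continuously on the point. Even for a real analytic fibered system, $W^c$ need not be absolutely continuous \cite{sw00}.

\subsection{Holomorphic rigidity in low dimension}
Holomorphic systems are much more constrained. Ghys \cite{ghy95} showed that the holomorphic Anosov diffeomorphisms of compact complex surfaces are linear automorphisms of tori. (A map of $\CC^n/\Lambda$ is called \emph{linear} if it lifts to a complex affine map.) Cantat \cite{can04} treated projective manifolds with holomorphic stable and unstable foliations, and Zhang \cite{zha26} recently extended Ghys's theorem to all Anosov systems of complex codimension one. For partially hyperbolic systems, the basic result is due to Xu and Zhang.

\begin{theorem}[Theorem 1.3 in \cite{xz}]\label{thm:main}
If $M$ is a compact complex $3$-fold and $f:M\to M$ is holomorphic, partially hyperbolic and fibered, then the distributions $E^c$, $E^{cs}$ and $E^{cu}$ are holomorphic, and $f$ is a holomorphic skew product over a linear automorphism of a complex $2$-torus.
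\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:general}
The proof applies in every dimension, provided that $E^c$ has complex codimension $2$. The bundle hypothesis can also be relaxed. It is enough that $\hat M$ be a topological manifold, which is how the condition is worded in \cite{xz}. For the holomorphy of the three distributions it is enough that $\hat M$ be Hausdorff, as sketched in \cite[Remark 1.4]{xz}. Both variants are proved in Appendix \ref{sec:app}.
\end{remark}

\subsection{Non-holomorphic center distributions}
Xu and Zhang also constructed fibered systems with non-holomorphic center in every dimension $n\ge5$, and asked whether one exists in dimension $4$ \cite[Theorem 1.2 and Problem 1.6]{xz}. A variant of their construction gives the answer, and shows that the codimension in Remark \ref{rem:general} is optimal.

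\begin{theorem}\label{thm:example}
For every $n\ge4$, some compact complex $n$-fold carries a fibered holomorphic partially hyperbolic diffeomorphism whose center distribution has complex codimension $3$, is real analytic, and is holomorphic on no nonempty open set.
\end{theorem}

\subsection{Outline of the proof and organization of the paper}
The proof of Theorem \ref{thm:main} in \cite{xz} separates isometric from contracting behavior along the center. It uses non-stationary linearizations, the quasiconformal theory of Butler and Xu \cite{bx18}, Gibbs states, a leafwise heat flow, the invariance principle, moduli of elliptic curves and Journ\'e's lemma. We replace these by one observation, which involves no dynamics: if leaves $C_n$ converge to a leaf $C$, then their displacements from $C$, divided by their maximal size, subconverge to a nonzero holomorphic section of the normal bundle of $C$. We apply it twice.

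\medskip\noindent\textbf{In codimension one: the normal bundle is trivial.}
Inside a center-unstable leaf the displacements are scalar functions. They have no zeros, because distinct leaves are disjoint. By Hurwitz's theorem the limit has no zeros either. The center-stable leaf gives a second section, and the two form a frame of the normal bundle of $C$ in $M$.

\medskip\noindent\textbf{In the ambient manifold: the foliation is holomorphic.}
Since $C$ is compact, every limit of rescaled displacements is constant in this frame. This says that the center holonomy has a complex linear derivative.

\medskip
Beyond textbook material we quote two results, both also used in \cite{xz}. The first is dynamical coherence \cite{bb16}, a fact of real $C^1$ dynamics which holds equally for the examples of Theorem \ref{thm:example}. The second is Ghys's theorem on surfaces, which enters only after $W^c$ is known to be holomorphic.

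The observation has classical antecedents. That a holomorphic family of compact submanifolds differentiates to sections of the normal bundle is the starting point of Kodaira's theory \cite{kod62}. Producing an infinitesimal object from a merely continuous family, by rescaling and Montel's theorem, goes back to H.~Cartan's work on automorphism groups \cite{car35}. Applying Hurwitz's theorem to disjoint graphs is a familiar device for complex laminations. Criteria for a $C^1$ submersion with complex fibers to be holomorphic were given by Nag \cite{nag84}; here no transverse differentiability is assumed.

Section \ref{sec:pre} contains preliminaries. Sections \ref{sec:rescale} and \ref{sec:criterion} carry out the two steps above for arbitrary fibrations, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Section \ref{sec:example}, which is independent of the rest, proves Theorem \ref{thm:example}.

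\section{Preliminaries}\label{sec:pre}

Complex manifolds carry Hermitian metrics, and dimensions are complex unless stated otherwise. A \emph{foliation} is a $C^0$ foliation whose leaves are $C^1$ and tangent to a continuous distribution. It is \emph{holomorphic} if it has an atlas of holomorphic foliation charts.

\subsection{Facts about partially hyperbolic and Anosov systems}\label{sub:facts}
Let $f$ be holomorphic and partially hyperbolic. Multiplication by $i$ is an isometry commuting with $Df$, so $iE^s\oplus iE^c\oplus iE^u$ is again a partially hyperbolic splitting. A dominated splitting is determined by the dimensions of its bundles \cite[Appendix B]{bdv05}. Hence $E^s,E^c,E^u$ are complex subbundles, and on a $3$-fold each is a line bundle. A $C^1$ submanifold with complex tangent spaces is locally the graph of a solution of the Cauchy--Riemann equations. Thus the leaves of a foliation tangent to $E^c$, $E^{cs}$ or $E^{cu}$ are immersed complex submanifolds.

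\begin{proposition}[Theorem 1 in \cite{bb16}]\label{prop:coherence}
Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold with an invariant center foliation $W^c$ whose leaves are compact and have finite holonomy. Then $E^{cs}$ and $E^{cu}$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$, whose leaves are subfoliated by $W^c$.
\end{proposition}

\begin{proposition}[Theorem A in \cite{ghy95}]\label{prop:ghys}
A holomorphic Anosov diffeomorphism of a compact connected complex surface is biholomorphically conjugate to a linear automorphism of a complex torus.
\end{proposition}

\subsection{Continuous fibrations with complex leaves}
Let $X$ be a complex manifold, possibly noncompact. By a \emph{continuous fibration} of $X$ we mean a foliation, of codimension $q\ge1$, whose leaves are compact complex submanifolds with trivial holonomy. By Reeb stability (see \cite[Section 2.3]{bb16} for this class of foliations), trivial holonomy means that each leaf $C$ has a neighborhood homeomorphic to $C\times T$, where $T$ is a ball and the leaves are the sets $C\times\{t\}$. In particular, a leaf through a point close to $C$ is uniformly close to $C$. We denote by $N_C=TX|_C/TC$ the normal bundle, a holomorphic vector bundle of rank $q$ over $C$.

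Let $D\subset\CC^{\dim C}$ and $B\subset\CC^q$ be balls centered at $0$. A holomorphic chart $(z,w):U\to D\times B$ is \emph{adapted to $C$} if $\overline U$ is compact and the chart extends to a neighborhood of $\overline U$ in which $C=\{w=0\}$. There is then a constant $K$ such that
\begin{equation}\label{eq:compare}
K^{-1}d(p,C)\le |w(p)|\le K\,d(p,C)\qquad\text{for all }p\in U.
\end{equation}

\begin{lemma}\label{lem:graph}
In a chart adapted to $C$, every leaf $C'$ sufficiently close to $C$ is the graph $w=g(z)$ of a single holomorphic map $g:D\to B$.
\end{lemma}

\begin{proof}
On $C'\cap U$ the coordinate $w$ is uniformly small, so by continuity of the tangent distribution $C'$ is transverse to the slices $z=\mathrm{const}$. Thus $z:C'\cap U\to D$ is a proper local biholomorphism, and the components of $C'\cap U$ are graphs over $D$. Fix a small box $V\times T'\subset U$ of the product neighborhood around the origin of the chart, with $V\subset C$ connected. If $C'$ is close enough to $C$, each graph enters this box. Since $C'$ meets the box in exactly one plaque, there is exactly one graph.
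\end{proof}

\section{Rescaling: nearby leaves produce normal sections}\label{sec:rescale}

Let $C$ be a leaf of a continuous fibration, and cover it by finitely many adapted charts $(z_j,w_j):U_j\to D_j\times B_j$. A section $\sigma$ of $N_C$ is represented in these charts by the maps $\sigma_j=dw_j(\sigma):D_j\to\CC^q$. Let $C_n\ne C$ be leaves converging to $C$. For large $n$, write $C_n\cap U_j$ as the graph of $g_{n,j}$, and put
\[
\eps_n=\max_{p\in C_n}d(p,C),
\]
so that $\eps_n>0$ and $\eps_n\to0$.

\begin{proposition}\label{prop:rescale}
There are a holomorphic section $\sigma\not\equiv0$ of $N_C$ and a subsequence along which $g_{n,j}/\eps_n\to\sigma_j$ locally uniformly on $D_j$ for every $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:compare} the maps $g_{n,j}/\eps_n$ are uniformly bounded. By Montel's theorem we may assume that they converge locally uniformly to holomorphic maps $\sigma_j$.

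Let $p\in C\cap U_i\cap U_j$, and let $p_n$ be the point of $C_n\cap U_i$ with $z_i(p_n)=z_i(p)$. Then $p_n\to p$, and Taylor's formula for $w_j$ on the slice $z_i=z_i(p)$ gives
\[
g_{n,j}(z_j(p_n))=w_j(p_n)=\frac{\partial w_j}{\partial w_i}(p)\,g_{n,i}(z_i(p))+O(\eps_n^2).
\]
Dividing by $\eps_n$ and passing to the limit, we get
\[
\sigma_j(z_j(p))=\frac{\partial w_j}{\partial w_i}(p)\,\sigma_i(z_i(p)).
\]
This is the transition rule of $N_C$, so the $\sigma_j$ represent a holomorphic section $\sigma$.

Finally, choose $y_n\in C_n$ with $d(y_n,C)=\eps_n$. Along a further subsequence $y_n\to y\in C$, and $y\in U_j$ for some $j$. By \eqref{eq:compare},
$|\sigma_j(z_j(y))|=\lim|w_j(y_n)|/\eps_n>0$.
\end{proof}

\begin{corollary}\label{cor:codimone}
If $q=1$, then $N_C$ has a nowhere vanishing holomorphic section.
\end{corollary}

\begin{proof}
Take any sequence $C_n$ as above. The functions $g_{n,j}$ have no zeros, since $C_n\cap C=\emptyset$. By Hurwitz's theorem, each $\sigma_j$ has no zeros or vanishes identically. The second case is excluded by the identity theorem, because $C$ is connected and $\sigma\not\equiv0$.
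\end{proof}

\section{Trivial normal bundles: the fibration is holomorphic}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
If every leaf of a continuous fibration has holomorphically trivial normal bundle, then the fibration is a holomorphic foliation.
\end{proposition}

\begin{proof}
Fix a point $x$ and a chart $(z,w):U\to D\times B$ centered at $x$ and adapted to its leaf. For small $t\in\CC^q$, let $C_t$ be the leaf through the point $(0,t)$. By Lemma \ref{lem:graph}, applied to a slightly larger chart, $C_t$ is given near $\overline U$ by an equation $w=g_t(z)$, where $g_t$ is holomorphic and $g_t(0)=t$. We claim that for each $z\in D$ the map $t\mapsto g_t(z)$ is complex differentiable at every small $t_0$.

Put $C=C_{t_0}$. Near the graph of $g_{t_0}$, the coordinates $(z,w-g_{t_0}(z))$ form a chart adapted to $C$. In this chart $C_t$ is the graph of $g_t-g_{t_0}$ for $t$ near $t_0$. Complete it to a finite cover of $C$ by adapted charts. Choose a global holomorphic frame of $N_C$, and let $F(z)$ be the $q\times q$ matrix whose columns represent the frame in the first chart. After a constant change of frame, $F(0)=\mathrm{Id}$. Holomorphic functions on $C$ are constant, so every holomorphic section $\sigma\not\equiv0$ of $N_C$ is represented by $F(z)v$ for some constant vector $v\neq0$.

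Let $t_n\to t_0$ with $t_n\ne t_0$. Proposition \ref{prop:rescale}, applied to the leaves $C_{t_n}$, gives a vector $v\ne0$ and a subsequence along which
\[
\frac{g_{t_n}(z)-g_{t_0}(z)}{\eps_n}\longrightarrow F(z)v\qquad\text{for all }z\in D.
\]
At $z=0$ this reads $(t_n-t_0)/\eps_n\to v$. Hence, along the subsequence,
\[
\frac{|g_{t_n}(z)-g_{t_0}(z)-F(z)(t_n-t_0)|}{|t_n-t_0|}\longrightarrow\frac{|F(z)v-F(z)v|}{|v|}=0.
\]
Every sequence $(t_n)$ has such a subsequence, and $F$ does not depend on the sequence. So $t\mapsto g_t(z)$ is differentiable at $t_0$ with the complex linear derivative $F(z)$, as claimed.

The bounded map $(z,t)\mapsto g_t(z)$ is thus holomorphic in $z$ and in $t$ separately, hence holomorphic by Osgood's theorem. Since $g_0=0$ and $g_t(0)=t$, the derivative of $(z,t)\mapsto(z,g_t(z))$ at the origin is the identity. The local inverse of this map is a holomorphic foliation chart at $x$.
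\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $f$ be a fibered holomorphic partially hyperbolic diffeomorphism of a compact complex manifold $M$ with $\dim E^s=\dim E^u=1$. By Section \ref{sub:facts}, this condition is automatic on a $3$-fold, and $W^c$ is a continuous fibration of codimension $2$.

\begin{lemma}\label{lem:frame}
For every center leaf $C$, the bundle $N_C$ has a holomorphic frame $(\sigma^s,\sigma^u)$ in which $\sigma^s$ spans $E^{cs}/E^c$ and $\sigma^u$ spans $E^{cu}/E^c$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:coherence}, $C$ lies in a leaf $S$ of $W^{cu}$. With its leaf topology, $S$ is a complex manifold, and $W^c$ restricts to a codimension one foliation of $S$ with compact leaves. The holonomy maps of this foliation are restrictions of those of $W^c$, so it is a continuous fibration of $S$. Corollary \ref{cor:codimone}, with $X=S$, gives a nowhere vanishing holomorphic section $\sigma^u$ of $TS|_C/TC=(E^{cu}/E^c)|_C$. Since $S\to M$ is a holomorphic immersion, $\sigma^u$ is a holomorphic section of $N_C$. The same argument in $W^{cs}$ gives $\sigma^s$. The two sections are everywhere independent because $E^{cs}\cap E^{cu}=E^c$.
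\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:frame} and Proposition \ref{prop:criterion}, the foliation $W^c$ is holomorphic, and so is $E^c$. Small holomorphic transversals give charts of $\hat M$, whose transition maps are holonomies and hence holomorphic. Thus $\hat M$ is a compact complex surface, $\pi$ is a holomorphic submersion with $\ker D\pi=E^c$, and $\hat f$ is biholomorphic.

For a center leaf $C$ and $*=s,u$, the holomorphic map $D\pi(\sigma^*):C\to T_{\pi(C)}\hat M$ is constant. Hence the line $\hat E^*_{\pi(x)}=D\pi(E^*_x)$ depends only on $\pi(x)$. These lines form a continuous $D\hat f$-invariant splitting of $T\hat M$. The isomorphisms $D\pi:E^*_x\to\hat E^*_{\pi(x)}$ conjugate $Df$ to $D\hat f$, and by compactness they and their inverses are uniformly bounded. So $\hat f$ is Anosov.

By Proposition \ref{prop:ghys}, $\hat M$ is a complex torus and $\hat f$ is linear. Then $\hat E^s$ and $\hat E^u$ are the constant eigendirections of $\hat f$, and therefore $E^{cs}=(D\pi)^{-1}\hat E^s$ and $E^{cu}=(D\pi)^{-1}\hat E^u$ are holomorphic.
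\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Hurwitz's theorem fails for maps from a curve to $\CC^2$, and disjoint curves in a $3$-fold can have normal bundle $\mathcal O(1)\oplus\mathcal O(1)$. As in \cite{xz}, we exploit this through the quaternionic sections of the Blanchard--Calabi construction (see \cite{cat02}). To lower the dimension we twist only the stable directions, and take the dynamics from a cubic unit, as in the construction of Inoue surfaces \cite{ino74}.

The polynomial $\theta^3-\theta-1$ has one real root $\mu>1$ and two non-real roots $\lambda,\bar\lambda$, with $|\lambda|^2=1/\mu<1$. The map $P\mapsto(P(\lambda),P(\mu))$ embeds the ring $R=\mathbb Z[\theta]/(\theta^3-\theta-1)$ as a lattice in $\CC\times\mathbb R$. Hence
\[
\Lambda=\bigl\{\bigl(P(\lambda),\,Q(\lambda),\,P(\mu)+iQ(\mu)\bigr):P,Q\in R\bigr\}
\]
is a lattice in $\CC^3$. Since $\theta$ is a unit of $R$, the matrix $A=\operatorname{diag}(\lambda,\lambda,\mu)$ satisfies $A\Lambda=\Lambda$. So $f=\mathrm{Id}\times A$ is a fibered partially hyperbolic diffeomorphism of the real analytic manifold $M=\PP^1\times(\CC^3/\Lambda)$, with real analytic center distribution $T\PP^1$.

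We now choose the complex structure. Let $Y$ be the total space of $\mathcal O(1)\oplus\mathcal O(1)\oplus\mathcal O$ over $\PP^1$, and let $\zeta_0,\zeta_1$ be homogeneous coordinates on $\PP^1$. To $v=(a,b,c)\in\CC^3$ attach the holomorphic section
\[
\sigma_v=(a\zeta_0+b\zeta_1,\ \bar a\zeta_1-\bar b\zeta_0,\ c).
\]
Over the point $[1:z]$, the equation $\sigma_v=(w_1,w_2,w_3)$ has the unique solution
\begin{equation}\label{eq:ab}
a=\frac{w_1+z\bar w_2}{1+|z|^2},\qquad b=\frac{\bar z w_1-\bar w_2}{1+|z|^2},\qquad c=w_3,
\end{equation}
and over $[0:1]$ we have $\sigma_v=(b,\bar a,c)$. Hence $(\zeta,v)\mapsto\sigma_v(\zeta)$ is a real analytic diffeomorphism $\PP^1\times\CC^3\to Y$, which is $\mathbb R$-linear on fibers. It conjugates translation by $v$ to fiberwise translation by $\sigma_v$, and $\mathrm{Id}\times A$ to the bundle map $\operatorname{diag}(\lambda,\bar\lambda,\mu)$. These maps of $Y$ are holomorphic. So the complex structure of $Y$ descends to $M$, and $f$ is holomorphic on the resulting compact $4$-fold.

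The center leaves are the images of the sections $\sigma_v$. In the coordinates $(z,w_1,w_2,w_3)$, which cover a dense open set, $E^c$ is therefore spanned by $\partial_z+b\,\partial_{w_1}+\bar a\,\partial_{w_2}$, with $a,b$ as in \eqref{eq:ab}. Since $\partial b/\partial\bar w_2=-(1+|z|^2)^{-1}$ never vanishes, $E^c$ is holomorphic on no nonempty open set. For $n>4$, take the product of $f$ with the identity map of a complex torus of dimension $n-4$. \qed

\appendix
\section{Center foliations with finite holonomy}\label{sec:app}

We prove the variants announced in Remark \ref{rem:general}. They are not used above.

\begin{proposition}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact complex manifold $M$, with $\dim E^s=\dim E^u=1$ and an invariant center foliation $W^c$ with compact leaves.
\begin{enumerate}
\item If $\hat M=M/W^c$ is Hausdorff, then $E^c$, $E^{cs}$ and $E^{cu}$ are holomorphic.
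\item If $\hat M$ is a topological manifold, then $W^c$ has trivial holonomy, so $f$ is fibered in the sense of Definition \ref{def:fibered}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \cite{eps76}, the leaf space of a foliation with compact leaves is Hausdorff if and only if all holonomy groups are finite. By Reeb stability, each leaf then has a saturated neighborhood with a finite cover on which $W^c$ lifts to a continuous fibration \cite[Section 3.1]{bb16}. The foliations given by Proposition \ref{prop:coherence} lift as well, so the proof of Lemma \ref{lem:frame} applies on this cover. By Proposition \ref{prop:criterion}, $W^c$ is holomorphic. Thus $N=TM/E^c$ is a holomorphic bundle on which $f$ acts holomorphically. Write $N=L^s\oplus L^u$, where $L^*=E^{c*}/E^c$.

To see that $L^u$ is holomorphic we estimate $\bar\partial$ of smooth approximations; compare \cite[Proposition 2.2]{ghy95} for the Anosov statement and \cite{zha26} for the method. Choose a smooth complex line subbundle $\ell\subset N$ transverse to $L^s$. By domination, $\ell_n=f^n_*\ell$ converges uniformly to $L^u$. Regard $\ell$ as a section of $\PP(N)$, so that $\bar\partial\ell(x)$ is an antilinear map $T_xM\to\operatorname{Hom}(\ell_x,N_x/\ell_x)$. As $f$ is holomorphic, $\bar\partial\ell_n$ is the push-forward of the tensor $\bar\partial\ell$ by $f^n$. The $\ell_n$ are uniformly transverse to $L^s$, so
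\[
\|\bar\partial\ell_n(f^nx)\|\le K\,\|(Df^n_x)^{-1}\|\,\frac{\|Df^n|_{E^s_x}\|}{\|Df^n|_{E^u_x}\|}\le\frac{K'}{\|Df^n|_{E^u_x}\|},
\]
with constants independent of $x$ and $n$. The second inequality holds because $E^s$ is the most contracted bundle and is a complex line. The right side tends to $0$ uniformly. Hence the slope of $L^u$ in a local holomorphic frame is a weak solution of the Cauchy--Riemann equations, and $E^{cu}$ is holomorphic. For $E^{cs}$, use $f^{-1}$.

(2) The holonomy group $G_x$ at $x$ is a finite group of holomorphic germs. By averaging, it acts linearly in a suitable chart identifying a transversal at $x$ with a ball in $N_x$. Near $\pi(x)$ the space $\hat M$ is the quotient of this ball by $G_x$, and the holonomy group at a point $t$ of the ball is the stabilizer of $t$. Holonomy preserves $L^s$ and $L^u$ by Proposition \ref{prop:coherence}, so $G_x$ is diagonal with respect to $L^s_x\oplus L^u_x$.

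Let $Z$ be the set of $x\in M$ for which some $g\ne1$ in $G_x$ is the identity on $L^u_x$. This set is saturated and $f$-invariant. Work in the chart at an arbitrary $x\in M$. If $g\ne1$ fixes a small $t\ne0$, then $g$ has two distinct eigenvalues, so by continuity its invariant line $L^u_t$ is parallel to $L^u_x$. Consequently, near the origin $Z$ meets the transversal either in the empty set or in the axis $L^u_x$, and in the second case this axis is tangent to $L^u$. If $Z\neq\emptyset$, it follows that $Z/W^c$ is a compact one-dimensional complex orbifold with tangent bundle induced by $L^u$. A high iterate of $\hat f$ maps it bijectively to itself and at least doubles area, which is impossible. So $Z=\emptyset$, and the same holds with $L^s$ in place of $L^u$.

Thus the abelian group $G_x$ acts freely on $N_x\setminus\{0\}$, and near $\pi(x)$ the space $\hat M$ is a cone over $S^3/G_x$. Therefore
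\[
H_2\bigl(\hat M,\hat M\setminus\{\pi(x)\};\mathbb Z\bigr)\cong H_1(S^3/G_x;\mathbb Z)\cong G_x .
\]
If $\hat M$ is a manifold, it has real dimension $4$ and the left side vanishes. So $G_x$ is trivial.
\end{proof}

\end{document}
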